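# A Short Proof of the Chen–Yeung Theorem on Partition-Symmetrical Entropy Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be a partition of $\mathcal N=\{1,\dots,n\}$, $n\ge4$. An entropy function is $p$-symmetrical if its value on a set depends only on how many elements the set takes from each block. Chen and Yeung proved that Shannon-type inequalities describe the closure of the set of these functions exactly when $p$ has one block, or two blocks of which one is a singleton.

We give a short, self-contained proof. For the positive direction, one polynomial with a random number of coefficients realizes any given symmetrical polymatroid, up to an arbitrarily small constant added on all nonempty sets. The argument needs no induction on $n$, no extreme rays, no matroid theory and no structural result on the entropy region.

## I. Introduction

Let $\mathcal N=\{1,\dots,n\}$, and let $X_1,\dots,X_n$ be discrete random variables with finite entropies. Their *entropy function* assigns to each $\mathcal A\subset\mathcal N$ the entropy of $X_{\mathcal A}=(X_i)_{i\in\mathcal A}$. Such functions are called *entropic*, and they form the *entropy region* $\Gamma_n^*\subset\mathbb R^{2^{\mathcal N}}$. Every entropic $\mathbf h$ is a *polymatroid* [2], meaning that for all $\mathcal A,\mathcal B\subset\mathcal N$,

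$$
\mathbf h(\emptyset)=0,\qquad \mathbf h(\mathcal A)\le \mathbf h(\mathcal A\cup\mathcal B),\qquad \mathbf h(\mathcal A\cap\mathcal B)+\mathbf h(\mathcal A\cup\mathcal B)\le \mathbf h(\mathcal A)+\mathbf h(\mathcal B).
$$

The set $\Gamma_n$ of polymatroids is the region cut out by the Shannon-type inequalities. Zhang and Yeung showed that $\overline{\Gamma_n^*}=\Gamma_n$ holds for $n\le3$ and fails for $n\ge4$ [3], [4].

Chen and Yeung [1] determined which partition symmetries restore this equality (Theorem 1 below). The main case is that of a singleton and its complement. There they show, by induction on $n$, that a list of $n(n+1)/2$ polymatroids generates the symmetrical cone, and they realize each one as a factor of a uniform matroid. They finish by using the convexity of $\overline{\Gamma_n^*}$ and a symmetrization theorem, which rests on Matúš's result that the relative interior of $\overline{\Gamma_n^*}$ is entropic [5]. For the one-block case they rely on Han [6] and Pippenger [7]. The classification has since been extended to other permutation groups [8], [9], but we know of no other proof of the original theorem.

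In this paper we replace all of these steps by one construction. A polymatroid that is symmetrical in all elements but one is described by two nonincreasing sequences and one further number. We compare all of these with a single uniformly distributed threshold. The outcome decides how many coefficients a random polynomial has, and how many of them the exceptional variable sees. Averaging over the threshold returns the polymatroid exactly.

Several ingredients are borrowed.

- For a fixed threshold, the construction is essentially a ramp version [11] of Shamir's scheme [10], and the resulting polymatroids are built from the generators found in [1].
- The closest constructions are those for uniform secret sharing by Yoshida, Fujiwara and Fossorier [12] and by Farràs, Hansen, Kaced and Padró [13]. Successive differences and combinations of ramp schemes are used there to prescribe the information about the secret while minimizing the shares. Here all joint entropies are prescribed.
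- A common threshold is the usual quantile coupling. Switching on a large random variable with small probability comes from the proof that $\overline{\Gamma_n^*}$ is convex [3].
- In the negative direction we keep the counterexample of [1], and only shorten its verification and treat all partitions at once.

Section II collects three known facts, and Section III states the theorem. Section IV derives the two sequences, Section V contains the proof, and Section VI records two by-products. The Appendix proves the Zhang–Yeung inequality, so that no cited result has to be taken on trust. Our notation is as follows.

| Symbol | Meaning |
|---|---|
| $m$, $\mathcal M$ | $n-1$ and $\{1,\dots,m\}$ |
| $[j]$ | $\{1,\dots,j\}$, with $[0]=\emptyset$ |
| $\mathbf h(\mathcal A\mid\mathcal B)$ | $\mathbf h(\mathcal A\cup\mathcal B)-\mathbf h(\mathcal B)$; braces around singletons are dropped |
| $U_{1,n}$ | the function equal to $0$ on $\emptyset$ and to $1$ on all other sets |

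## II. Preliminaries

### A. Polymatroid

**Proposition 1.** *A set function $\mathbf h$ with $\mathbf h(\emptyset)=0$ is a polymatroid if and only if*

$$
\mathbf h(i\mid\mathcal K)\ge \mathbf h(i\mid\mathcal K')\ge0\qquad\text{whenever }\mathcal K\subset\mathcal K'\subset\mathcal N\setminus\{i\}. \tag{1}
$$

*Proof.* Both inequalities are instances of the axioms. Conversely, the second gives monotonicity. Add the elements of $\mathcal A\setminus\mathcal B$ one at a time to $\mathcal A\cap\mathcal B$ and to $\mathcal B$. Summing the first inequality over these steps gives $\mathbf h(\mathcal A)-\mathbf h(\mathcal A\cap\mathcal B)\ge\mathbf h(\mathcal A\cup\mathcal B)-\mathbf h(\mathcal B)$. $\Box$

### B. Random polynomial

**Proposition 2.** *Let $Z_1,\dots,Z_r$, $r\ge0$, be independent and uniform on the field $\mathbb F_q$. The values of $\sum_{j=1}^rZ_jx^{j-1}$ at $k$ distinct points of $\mathbb F_q$ have joint entropy $\min\{k,r\}\log q$.*

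*Proof.* The vector of values is uniform on the image of a $k\times r$ Vandermonde matrix, whose rank is $\min\{k,r\}$. $\Box$

### C. Zhang–Yeung inequality

**Proposition 3** ([4]). *Any four discrete random variables with finite entropies satisfy*

$$
2I(X_3;X_4)\le I(X_1;X_2)+I(X_1;X_3X_4)+3I(X_3;X_4\mid X_1)+I(X_3;X_4\mid X_2). \tag{2}
$$

The proof is in the Appendix.

## III. Problem Formulation

Let $p=\{\mathcal N_1,\dots,\mathcal N_t\}$ be a partition of $\mathcal N$. Call $\mathbf h$ *$p$-symmetrical* if $\mathbf h(\mathcal A)$ depends only on the numbers $|\mathcal A\cap\mathcal N_1|,\dots,|\mathcal A\cap\mathcal N_t|$. Following [1], write $\Psi_p^*$ for the set of $p$-symmetrical entropy functions and $\Psi_p$ for the set of $p$-symmetrical polymatroids. Since $\Psi_p$ is closed, $\overline{\Psi_p^*}\subset\Psi_p$.

**Theorem 1** (Chen and Yeung [1]). *Let $n\ge4$. Then $\overline{\Psi_p^*}=\Psi_p$ if and only if $p=\{\mathcal N\}$ or $p=\{\{i\},\mathcal N\setminus\{i\}\}$ for some $i\in\mathcal N$.*

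By relabeling, we may take $i=n$ in the second case. Put $p_0=\{\{n\},\mathcal M\}$.

## IV. Symmetrical Properties of $\Gamma_n$

For $\mathbf h\in\Psi_{p_0}$ and $1\le j\le m$, define

$$
a_j=\mathbf h(j\mid[j-1]),\qquad b_j=\mathbf h(j\mid[j-1]\cup\{n\}),\qquad c=\mathbf h(n\mid\mathcal M).
$$

**Lemma 1.** *The sequences $(a_j)$ and $(b_j)$ are nonincreasing, $a_j\ge b_j\ge0$, and $c\ge0$. For every $\mathcal A\subset\mathcal M$ with $|\mathcal A|=k$,*

$$
\mathbf h(\mathcal A)=\sum_{j=1}^ka_j,\qquad \mathbf h(\mathcal A\mid n)=\sum_{j=1}^kb_j,\qquad \mathbf h(n)=c+\sum_{j=1}^m(a_j-b_j). \tag{3}
$$

*Proof.* By (1) and symmetry, $a_{j+1}\le\mathbf h(j+1\mid[j-1])=a_j$, and likewise $b_{j+1}\le b_j$. The other inequalities are cases of (1). By symmetry we may take $\mathcal A=[k]$, and then the first two sums telescope. The third identity follows from $\mathbf h(n)+\mathbf h(\mathcal M\mid n)=\mathbf h(\mathcal M)+c$. $\Box$

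## V. Proof of Theorem 1

### A. Proof of the "if" part

**Theorem 2.** *If $\mathbf h\in\Psi_{p_0}$ and $\epsilon>0$, then $\mathbf h+\epsilon U_{1,n}$ is entropic.*

*Proof.* Take a prime $q>n$ with $L=\log q\ge\max\{a_1,c\}$. Let $T$ be uniform on the interval $[0,L]$ and let $Z_0,\dots,Z_m$ be uniform on $\mathbb F_q$, all independent. Define $Q=(\alpha,\beta,\gamma)$ by

$$
\alpha=|\{j:T<a_j\}|,\qquad \beta=|\{j:T<b_j\}|,\qquad \gamma=\mathbf 1\{T<c\}.
$$

Since $b_j\le a_j$, we have $\beta\le\alpha$. Put

$$
Y_i=\sum_{j=1}^{\alpha}Z_j\,i^{\,j-1}\quad(i\in\mathcal M),\qquad Y_n=(\gamma Z_0,\ Z_{\beta+1},\dots,Z_\alpha).
$$

Let $\mathcal A\subset\mathcal M$ with $|\mathcal A|=k$, and condition on a value of $Q$. The $Z_j$ remain independent and uniform. The variable $Y_n$ reveals the coefficients $Z_{\beta+1},\dots,Z_\alpha$ and is independent of $Z_1,\dots,Z_\beta$. Proposition 2 therefore applies to $Y_{\mathcal A}$ with $r=\alpha$, and, once $Y_n$ is given and the known terms are subtracted, with $r=\beta$. Averaging over $Q$ gives

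$$
\begin{aligned}
H(Y_{\mathcal A}\mid Q)&=L\,\mathbb E\min\{k,\alpha\},\\
H(Y_{\mathcal A}\mid Y_n,Q)&=L\,\mathbb E\min\{k,\beta\},\\
H(Y_n\mid Q)&=L\,\mathbb E(\gamma+\alpha-\beta).
\end{aligned}\tag{4}
$$

Because $(a_j)$ is nonincreasing, $\min\{k,\alpha\}$ counts the indices $j\le k$ with $T<a_j$. The event $T<a_j$ has probability $a_j/L$, so

$$
L\,\mathbb E\min\{k,\alpha\}=a_1+\dots+a_k.
$$

The same holds for $\beta$ and $(b_j)$. The case $k=m$ gives $L\,\mathbb E\alpha$ and $L\,\mathbb E\beta$, and $L\,\mathbb E\gamma=c$. Thus the three quantities in (4) equal the three in (3). Adding the last two covers the sets containing $n$, and so

$$
H(Y_{\mathcal B}\mid Q)=\mathbf h(\mathcal B)\qquad\text{for all }\mathcal B\subset\mathcal N. \tag{5}
$$

The variable $Q$ takes at most $2n^2$ values, and it equals $(0,0,0)$ with probability $1-\max\{a_1,c\}/L$. Hence $H(Q)\to0$ as $q\to\infty$. Fix $q$ with $H(Q)\le\epsilon$, and let $W$ be a finite random variable of entropy $\epsilon-H(Q)$, independent of everything else. By (5), the finite random variables $X_i=(W,Q,Y_i)$ satisfy $H(X_{\mathcal B})=\epsilon+\mathbf h(\mathcal B)$ for every nonempty $\mathcal B$. $\Box$

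Now let $p=p_0$ or $p=\{\mathcal N\}$, and let $\mathbf h\in\Psi_p$. In both cases $\mathbf h\in\Psi_{p_0}$, so $\mathbf h+\epsilon U_{1,n}$ is entropic. It is also $p$-symmetrical, so it lies in $\Psi_p^*$. Letting $\epsilon\to0$ gives $\mathbf h\in\overline{\Psi_p^*}$. $\Box$

### B. Proof of the "only if" part

Let $p$ be of neither form in Theorem 1, so that every block has at most $n-2$ elements. Let $\mathcal S$ be a block with at least two elements or, if there is none, the union of two singleton blocks. Then $2\le|\mathcal S|\le n-2$, and we may relabel so that $1,2\in\mathcal S$ and $3,4\notin\mathcal S$. As in [1], consider the Vámos-type function

$$
\mathbf v(\mathcal A)=\begin{cases}2|\mathcal A|&\text{if }|\mathcal A|\le1,\\ 3&\text{if }|\mathcal A|=2\text{ and }\mathcal A\not\subset\mathcal S,\\ 4&\text{otherwise.}\end{cases}
$$

It is $p$-symmetrical because $\mathcal S$ is a union of blocks. For $i\notin\mathcal K$, the increment $\mathbf v(i\mid\mathcal K)$ lies in $\{2\}$, $\{1,2\}$, $\{0,1\}$ or $\{0\}$ according as $|\mathcal K|$ is $0$, $1$, $2$ or at least $3$. Hence (1) holds, and $\mathbf v\in\Psi_p$.

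Inequality (2) is linear in the entropy function, so it holds throughout $\overline{\Psi_p^*}$. At $\mathbf v$ it reads

$$
2\cdot1\le0+1+3\cdot0+0,
$$

which is false. Therefore $\mathbf v\notin\overline{\Psi_p^*}$, and Theorem 1 is proved. $\Box$

## VI. Discussion

### A. Applications of the construction

*1) Entropic points.* Theorem 2 also gives information on $\Psi_{p_0}^*$ before the closure is taken.

**Corollary 1.** *If $\mathbf h\in\Psi_{p_0}$ and $\mathbf h(i)>\mathbf h(i\mid j)$ for all distinct $i,j$, then $\mathbf h$ is entropic.*

*Proof.* Let $\epsilon>0$ be the least of the differences $\mathbf h(i)-\mathbf h(i\mid j)$. Subtracting $\epsilon U_{1,n}$ lowers the increments over $\emptyset$ by $\epsilon$ and changes no others, so it preserves (1). Apply Theorem 2 to $\mathbf h-\epsilon U_{1,n}$. $\Box$

*2) Extreme rays.* The list in [1] can be read off from the proof. For $0\le s\le r\le m$, put

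$$
\mathbf e(\mathcal B)=|\mathcal B\cap\{n\}|,\qquad \mathbf u_{r,s}(\mathcal B)=\min\{r,\ |\mathcal B\cap\mathcal M|+(r-s)\,\mathbf e(\mathcal B)\}.
$$

For fixed $(\alpha,\beta,\gamma)$, the entropy function of $Y_{\mathcal N}$ is $L(\gamma\mathbf e+\mathbf u_{\alpha,\beta})$. By (5), $\mathbf e$ and the $\mathbf u_{r,s}$ with $r\ge1$ therefore generate the cone $\Psi_{p_0}$.

Each of them spans an extreme ray. Suppose that $\mathbf u_{r,s}$ is a sum of two members of $\Psi_{p_0}$. Every inequality of Lemma 1 that is tight for the sum is tight for both summands. Each summand thus has $a_1=\dots=a_r=b_1=\dots=b_s$, with $c$ and all other $a_j,b_j$ equal to zero. By (3), it is a multiple of $\mathbf u_{r,s}$. The same argument applies to $\mathbf e$, for which only $c$ is nonzero.

### B. Further research

By Corollary 1, every non-entropic point of $\Psi_{p_0}$ lies on one of the two hyperplanes $a_1=a_2$ and $a_1=b_1$. Our construction does not decide which points of these hyperplanes are entropic, because all the variables share $Q$, and two independent variables cannot share a nonconstant one.

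## Appendix: Proof of Proposition 3

This is the copy argument of Zhang and Yeung [4], with a single auxiliary variable as in [14]. Choose $R$ so that $(R,X_3,X_4)$ is distributed as $(X_1,X_3,X_4)$ and $R$ is conditionally independent of $(X_1,X_2)$ given $(X_3,X_4)$. For $i=1,2$, three uses of submodularity give

$$
\begin{aligned}
H(RX_i)+H(RX_iX_3X_4)&\le H(RX_iX_3)+H(RX_iX_4)\\
&\le\sum_{l=3,4}\big(H(RX_l)+H(X_iX_l)-H(X_l)\big).
\end{aligned}
$$

By conditional independence, $H(RX_iX_3X_4)=H(RX_3X_4)+H(X_iX_3X_4)-H(X_3X_4)$. Substituting this and rearranging, we obtain

$$
I(X_3;X_4)\le I(X_3;X_4\mid R)+I(X_3;X_4\mid X_i)+I(R;X_i). \tag{6}
$$

Moreover,

$$
\begin{aligned}
I(R;X_1)+I(R;X_2)&=I(X_1;X_2)+I(R;X_1X_2)-I(X_1;X_2\mid R)\\
&\le I(X_1;X_2)+I(R;X_3X_4),
\end{aligned}\tag{7}
$$

by data processing. Add (6) for $i=1,2$ and apply (7). Since $I(X_3;X_4\mid R)=I(X_3;X_4\mid X_1)$ and $I(R;X_3X_4)=I(X_1;X_3X_4)$, the result is (2). $\Box$
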